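\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Stable solutions of the biharmonic equation]{A short proof of the
Liouville theorem for stable solutions of the biharmonic Lane--Emden equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wei, Xu and Yang that
$\Delta^2u=u^p$ has no positive stable solution in $\R^n$ for a certain range
of $p$. It uses only the basic energy estimate and Plancherel's theorem in the
variable $\log|x|$. The proof allows sign-changing solutions and covers all $p$
below the Joseph--Lundgren exponent, the optimal range first reached by
D\'avila, Dupaigne, Wang and Wei with a monotonicity formula.
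\end{abstract}

\maketitle

\section{Introduction}
We consider solutions $u\in C^4(\R^n)$ of
\begin{equation}\label{eq}
\Delta^2u=|u|^{p-1}u\quad\text{in }\R^n,
\end{equation}
with $n\ge5$ and $p>1$. Such a solution is called \emph{stable} if
\begin{equation}\label{stab}
p\int_{\R^n}|u|^{p-1}\varphi^2\le\int_{\R^n}(\Delta\varphi)^2
\quad\text{for all }\varphi\in H^2(\R^n).
\end{equation}
Our purpose is a simple proof of the main theorem of Wei, Xu and Yang
\cite{wxy}, which is Theorem \ref{thm2} below. The argument gives the optimal
range of exponents, so we state that result first. Both statements are known;
the contribution of this note is the proof.

\begin{theorem}[D\'avila--Dupaigne--Wang--Wei \cite{ddww}]\label{thm1}
Let $n\ge5$ and put
\[
J(\sigma)=(\sigma+2)(\sigma+4)(n-2-\sigma)(n-4-\sigma).
\]
Suppose that $1<p\le\frac{n+4}{n-4}$, or that
\begin{equation}\label{JL}
p>\frac{n+4}{n-4}\quad\text{and}\quad
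J\Big(\frac4{p-1}\Big)>\frac{n^2(n-4)^2}{16}.
\end{equation}
Then the only stable solution of \eqref{eq} is $u\equiv0$.
\end{theorem}

\begin{theorem}[Wei--Xu--Yang \cite{wxy}]\label{thm2}
Equation \eqref{eq} has no positive stable solution in each of the following
cases:
\begin{enumerate}
\item $5\le n\le8$ and $p>1$;
\item $9\le n\le19$ and $1<p<\frac n{n-8}+\varepsilon_n$, for some
$\varepsilon_n>0$;
\item $n\ge20$ and $1<p<1+\frac{8p^*}{n-4}$.
\end{enumerate}
\end{theorem}

The number $p^*$ is the first zero to the right of
$\gamma_0=\frac{n-4}{n-8}$ of the function
\begin{equation}\label{h}
h(\gamma)=p_\gamma\big(1-4(\gamma-1)^2\big)-\frac{\gamma^2}{2\gamma-1}
+\frac{8\gamma^2(\gamma-1)^2}{(4\gamma-3+p_\gamma)(p_\gamma+1)},
\end{equation}
where $p_\gamma=1+\frac{8\gamma}{n-4}$. This is the definition in the appendix
of \cite{wxy}. The introduction of \cite{wxy} displays the corresponding
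polynomial of degree six, with one coefficient misprinted. We check in Section
\ref{app} that our proof also covers the polynomial as printed.

For the second order equation $-\Delta u=|u|^{p-1}u$, Farina \cite{f} obtained
the optimal Liouville theorem by testing with powers of $u$. For positive
solutions of \eqref{eq}, cases (1) and (2) go back to Wei and Ye \cite{wy}, the
second by a blow-up argument. Case (3) was obtained in \cite{wxy} by adapting
Farina's method. This requires a bound for
$\int u^{2\gamma-4}|\nabla u|^4$ and Souplet's pointwise inequality \cite{s}
between $u$ and $-\Delta u$. Cowan \cite{c} and Hajlaoui, Harrabi and Ye
\cite{hhy} treated \eqref{eq} as a system. They combined Souplet's inequality
with a second order stability inequality and an iteration of $L^q$ estimates,
and \cite{hhy} covers all $p$ when $n\le12$. Theorem \ref{thm1} was proved in
\cite{ddww} by a monotonicity formula, a blow-down analysis and a
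classification of homogeneous stable solutions. For all remaining $p$ there are
positive radial stable solutions \cite{gg,k}.

We multiply $u$ by a power of $|x|$ rather than by a power of $u$. The idea is
easiest to see in the second order case. There $w=|x|^{-a}u$ formally satisfies
\[
\int|\nabla w|^2-a^2\int\frac{w^2}{|x|^2}=\int|u|^{p-1}w^2
\le\frac1p\int|\nabla w|^2,
\]
and Hardy's inequality forces $w=0$ when $p\big(1-\frac{4a^2}{(n-2)^2}\big)>1$.
In the fourth order case we diagonalize the operator $|x|^{-a}\Delta^2|x|^a$.
Testing its equation with $w$ would produce the real part of the symbol. We
test instead with a function that differs from $w$ by a phase on the Fourier
side. This produces the modulus of the symbol, which factorizes and is bounded
below in one line (Lemma \ref{key}). The only other ingredient is the energy
estimate of \cite{wy}, on which \cite{wxy,hhy,ddww} also rely and which we
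prove again. No pointwise inequality, iteration, monotonicity formula or
compactness argument is needed.

Several earlier ideas lie behind this argument. The closest is the treatment of
\emph{homogeneous} solutions in \cite[Section 3]{ddww}, where the test function
is a truncation of $|x|^{-a}u$ with $a=\frac{n-4}2-\frac4{p-1}$. Power weights
and Hardy's inequality appear in the study of stable solutions in the work of
Cabr\'e and Capella \cite{cc} and of Dupaigne, Ghergu and Hajlaoui \cite{dgh}.
Conjugating an operator by a weight is the device behind Agmon's decay
estimates \cite{a}. Logarithmic coordinates and spherical harmonics are
standard tools for Rellich inequalities; see for example \cite{y,cm}.

Section \ref{s2} contains the whole proof of Theorem \ref{thm1}. Section
\ref{s3} deduces Theorem \ref{thm2} by comparing exponents, and the appendix
deals with the misprint.

\section{Proof of Theorem \ref{thm1}}\label{s2}
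We write $\|\cdot\|$ for the norm of $L^2(\R^n)$ and set
\[
\alpha=\frac n2,\qquad\beta=\frac{n-4}2,\qquad\sigma=\frac4{p-1},\qquad
\kappa(a)=\Big(1-\frac{a^2}{\alpha^2}\Big)\Big(1-\frac{a^2}{\beta^2}\Big).
\]
Constants denoted by $C$ do not depend on $R$. The first lemma is the energy
estimate of Wei and Ye \cite{wy}; see also \cite[Lemma 2.1]{hhy}.

\begin{lemma}\label{energy}
If $u$ is a stable solution of \eqref{eq}, then for all $R>0$
\[
\int_{B_R}\Big((\Delta u)^2+\frac{|\nabla u|^2}{R^2}+\frac{u^2}{R^4}\Big)
\le CR^{2(\beta-\sigma)}.
\]
\end{lemma}

\begin{proof}
Take $\zeta\in C_c^\infty(B_{2R})$ with $0\le\zeta\le1$, $\zeta=1$ on $B_R$ and
$|\nabla^i\zeta|\le CR^{-i}$ for $i=1,2$. Fix an integer
$m\ge\frac{2(p+1)}{p-1}$, and put $\eta=\zeta^m$ and
\[
L=\|\zeta^m\Delta u\|,\qquad G=R^{-1}\|\zeta^{m-1}\nabla u\|,\qquad
M=R^{-2}\|\zeta^{m-2}u\|.
\]
One integration by parts gives $G^2\le ML+CMG$, so $G^2\le CM(L+M)$. Hence
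$X=\Delta(u\eta)-\eta\Delta u=2\nabla u\cdot\nabla\eta+u\Delta\eta$ satisfies
$\|X\|^2\le CM(L+M)$. We integrate the pointwise identity
\[
(\Delta(u\eta))^2-\Delta u\,\Delta(u\eta^2)=X^2-2u\Delta u\,|\nabla\eta|^2.
\]
By \eqref{eq} and \eqref{stab},
$\int\Delta u\,\Delta(u\eta^2)=\int|u|^{p+1}\eta^2\le\frac1p\|\Delta(u\eta)\|^2$.
Therefore
\[
\Big(1-\frac1p\Big)\|\Delta(u\eta)\|^2\le CM(L+M).
\]
Since $L\le\|\Delta(u\eta)\|+\|X\|$, we get $L^2\le CM(L+M)$, and so
$L\le CM$. Thus
\[
L^2+G^2+\int|u|^{p+1}\eta^2\le CM^2.
\]
Finally, $(m-2)(p+1)\ge2m$, so H\"older's inequality gives
\[
(R^4M^2)^{p+1}\le CR^{n(p-1)}\Big(\int|u|^{p+1}\eta^2\Big)^2
\le CR^{n(p-1)}M^4.
\]
That is, $M^2\le CR^{n-4-2\sigma}=CR^{2(\beta-\sigma)}$.
\end{proof}

Next we diagonalize the weighted operator. Let $(Y_j)$ be a real orthonormal
basis of $L^2(S^{n-1})$ made of spherical harmonics. With $k_j$ the degree of
$Y_j$, put
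\[
\alpha_j=\alpha+k_j,\qquad\beta_j=\beta+k_j,\qquad
P_j(z)=(\alpha_j^2-z^2)(\beta_j^2-z^2).
\]
We expand a real function $f\in L^2(|x|^{-4}dx)$ as
\[
f(e^t\theta)=e^{-\beta t}\sum_jf_j(t)Y_j(\theta),\qquad
t\in\R,\ \theta\in S^{n-1}.
\]
As $dx=e^{nt}dt\,d\theta$, we have
$\int f^2|x|^{-4}dx=\sum_j\int_\R|\hat f_j|^2d\xi$, where $\hat f_j$ is the
unitary Fourier transform of $f_j$. Let $H$ be the space of those $f$ for which
\[
\|f\|_H^2:=\sum_j\int_\R P_j(i\xi)|\hat f_j(\xi)|^2\,d\xi<\infty.
\]
Since $P_j(i\xi)=(\alpha_j^2+\xi^2)(\beta_j^2+\xi^2)\ge\alpha^2\beta^2$, this
is a Hilbert space continuously embedded in $L^2(|x|^{-4}dx)$. Finite sums with
$f_j\in C_c^\infty(\R)$ are dense in $H$, because $C_c^\infty(\R)$ is dense in
$H^2(\R)$. These sums belong to $\mathcal D:=C_c^2(\R^n\setminus\{0\})$.

For $b\in\R$ let $T_bf=|x|^{-b}\Delta(|x|^bf)$ in $\R^n\setminus\{0\}$. Recall
that $\Delta=e^{-2t}(\partial_t^2+(n-2)\partial_t+\Delta_\theta)$ and
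$\Delta_\theta Y_j=-k_j(k_j+n-2)Y_j$. For $f\in\mathcal D$ this gives
\[
T_bf=e^{-nt/2}\sum_j\big[\mu_j(b+\partial_t)f_j\big]Y_j,\qquad
\mu_j(z)=(z+\alpha_j)(z-\beta_j).
\]
Here $\mu_j(z)\mu_j(-z)=P_j(z)$ and
$|\mu_j(b+i\xi)|\le(1+|b|/\beta)^2|\mu_j(i\xi)|$. So Plancherel's theorem
yields, for $f,g\in\mathcal D$,
\begin{gather}
\|\Delta f\|=\|f\|_H,\qquad\|T_bf\|\le(1+|b|/\beta)^2\|f\|_H,\label{norm}\\
\int_{\R^n}T_bf\;T_{-b}g
=\sum_j\int_\R P_j(b+i\xi)\,\hat f_j\,\overline{\hat g_j}\,d\xi.\label{form}
\end{gather}
By density \eqref{norm} and \eqref{form} hold for all $f,g\in H$, with
derivatives taken in the sense of distributions in $\R^n\setminus\{0\}$. The
next lemma is the main point of the proof.

\begin{lemma}\label{key}
Let $0<a<\beta$. For every $w\in H$ there is $\varphi\in H$ such that
\[
\|\varphi\|_H=\|w\|_H\quad\text{and}\quad
\int_{\R^n}T_aw\;T_{-a}\varphi\ge\kappa(a)\|w\|_H^2.
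\]
\end{lemma}

\begin{proof}
The modulus of a complex number is at least its real part, so for $\lambda>a$
\[
|\lambda^2-(a+i\xi)^2|\ge\lambda^2+\xi^2-a^2
\ge\Big(1-\frac{a^2}{\lambda^2}\Big)(\lambda^2+\xi^2).
\]
Taking $\lambda=\alpha_j\ge\alpha$ and $\lambda=\beta_j\ge\beta$, we obtain
$|P_j(a+i\xi)|\ge\kappa(a)P_j(i\xi)$. Define $\varphi$ by
\[
\hat\varphi_j(\xi)=\frac{P_j(a+i\xi)}{|P_j(a+i\xi)|}\,\hat w_j(\xi).
\]
It is real because $P_j$ has real coefficients, and
$\|\varphi\|_H=\|w\|_H$. By \eqref{form},
\[
\int_{\R^n}T_aw\;T_{-a}\varphi=\sum_j\int_\R|P_j(a+i\xi)|\,|\hat w_j|^2\,d\xi
\ge\kappa(a)\|w\|_H^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $p\sigma=\sigma+4$, we have
\begin{equation}\label{kJ}
p\,\kappa(\beta-\sigma)=\frac{J(\sigma)}{\alpha^2\beta^2}.
\end{equation}
So \eqref{JL} says that $\beta-\sigma>0$ and $p\kappa(\beta-\sigma)>1$. If
instead $p\le\frac{n+4}{n-4}$, then $\beta-\sigma\le0$, and $p\kappa(0)=p>1$.
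In both cases, by continuity, we can fix $a$ with
\[
\max\{\beta-\sigma,0\}<a<\beta\quad\text{and}\quad p\kappa(a)>1.
\]

Let $u$ be a stable solution and $w=|x|^{-a}u$. The functions $\Delta w$,
$|x|^{-1}\nabla w$ and $|x|^{-2}w$ are square integrable. Indeed, near the
origin they are $O(|x|^{-a-2})$, and $2a+4<n$. On $B_{2R}\setminus B_R$ their
$L^2$ norms are at most $CR^{\beta-\sigma-a}$ by Lemma \ref{energy}, and this
is summable over $R=1,2,4,\dots$. Take $\chi_R\in\mathcal D$ equal to $1$ for
$R^{-1}\le|x|\le R$, with $|\nabla^i\chi_R|\le C|x|^{-i}$ for $i=0,1,2$. By
dominated convergence, $\Delta(\chi_Rw)\to\Delta w$ in $L^2$ and
$\chi_Rw\to w$ in $L^2(|x|^{-4}dx)$ as $R\to\infty$. Hence $w\in H$. Applying
\eqref{stab} to $\chi_Rw$ and using Fatou's lemma, we also get
$p\int|u|^{p-1}w^2\le\|w\|_H^2$.

For $\varphi\in\mathcal D$, we test \eqref{eq} with $|x|^{-a}\varphi$. The
Cauchy--Schwarz inequality and stability give
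\[
\int T_aw\;T_{-a}\varphi=\int\Delta u\,\Delta(|x|^{-a}\varphi)
=\int|u|^{p-1}w\varphi\le\frac1p\|w\|_H\|\varphi\|_H.
\]
By \eqref{norm} and density, the inequality between the two ends holds for all
$\varphi\in H$. With $\varphi$ from Lemma \ref{key} it yields
\[
\kappa(a)\|w\|_H^2\le\frac1p\|w\|_H^2.
\]
Since $p\kappa(a)>1$, we conclude that $w=0$, that is, $u\equiv0$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{s3}
We only have to check that the exponents of Theorem \ref{thm2} satisfy the
hypothesis of Theorem \ref{thm1}. On $[0,\beta]$ the function $J$ is a product
of positive affine functions, so $\log J$ is concave. Also
$J(\beta)=\alpha^2\beta(\beta+4)>\alpha^2\beta^2$. Hence
$\{J>\alpha^2\beta^2\}$ is a relatively open subinterval of $[0,\beta]$
containing $\beta$. The hypothesis of Theorem \ref{thm1} therefore reads
$1<p<p_c$ for some $p_c\in(\frac{n+4}{n-4},\infty]$, the Joseph--Lundgren
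exponent.

\medskip
\noindent\emph{Case} (1). The inequality $J(0)>\alpha^2\beta^2$ is equivalent
to $128(n-2)>n^2(n-4)$, which holds for $5\le n\le12$. In these dimensions
$p_c=\infty$.

\medskip
\noindent\emph{Case} (2). For $n\ge9$, the exponent $p=\frac n{n-8}$
corresponds to $\sigma=\beta-2$, and $J(\beta-2)=J(\beta)>\alpha^2\beta^2$.
Thus $p_c>\frac n{n-8}$.

\medskip
\noindent\emph{Case} (3). For $\gamma>1$ put $d=\gamma-1$ and
$s=\frac{\gamma^2}{2\gamma-1}=1+\frac{d^2}{1+2d}$. Since $p_\gamma>1$, the last
term of \eqref{h} is less than $2sd^2$, so
\begin{equation}\label{hup}
h(\gamma)<p_\gamma(1-4d^2)-s(1-2d^2).
\end{equation}
In particular $h(\frac32)<0$. At $\gamma=\gamma_0$ we have $p_\gamma=1+2d$ and
$d=\frac4{n-8}\le\frac13$, whence
\begin{equation}\label{h0}
\frac{h(\gamma_0)}d=2-4d-8d^2-\frac d{1+2d}+\frac{2d(1+d)}{1+3d}
\ge\frac95-\frac83d-8d^2\ge\frac1{45}.
\end{equation}
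So $p^*$ exists and lies in $(\gamma_0,\frac32)$. It remains to apply the
following lemma with $\gamma=p^*$.

\begin{lemma}\label{compare}
If $1<\gamma<\frac32$ and $h(\gamma)\ge0$, then $p_\gamma<p_c$.
\end{lemma}

\begin{proof}
By \eqref{hup},
\[
p_\gamma>s\,\frac{1-2d^2}{1-4d^2}\ge s(1+2d^2)\ge s^2.
\]
For $p=p_\gamma$ we have $\sigma=\beta/\gamma<\beta$. As $\alpha>\beta$,
\[
\kappa(\beta-\sigma)\ge\Big(1-\Big(1-\frac1\gamma\Big)^2\Big)^2=s^{-2}.
\]
Thus $p\kappa(\beta-\sigma)>1$, and \eqref{JL} holds by \eqref{kJ}.
\end{proof}

This completes the proof of Theorem \ref{thm2}.

\section{Appendix}\label{app}
This section concerns only the way $p^*$ is printed in \cite{wxy}. Let
$n\ge20$, $\ell=n-4$ and $q=2\gamma-1$. Clearing denominators in \eqref{h}
gives the polynomial
$S(\gamma)=\ell q(\ell q+4\gamma)(\ell+4\gamma)h(\gamma)$, namely
\begin{align*}
S(\gamma)={}&512(2-n)\gamma^6+4(n^3-60n^2+720n-1344)\gamma^5\\
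&-2(13n^3-424n^2+3064n-5408)\gamma^4\\
&+2(27n^3-572n^2+3264n-5440)\gamma^3\\
&-(49n^3-772n^2+3776n-5888)\gamma^2\\
&+4(5n^3-66n^2+288n-416)\gamma-3(n-4)^3.
\end{align*}
So $p^*$ is the first root of $S$ above $\gamma_0$. The polynomial displayed in
\cite{wxy} has $670n$ in place of $720n$, and therefore equals
$\widetilde S=S-200n\gamma^5$. Theorem \ref{thm2} remains true if $p^*$ is
defined through $\widetilde S$, by the following lemma.

\begin{lemma}
If $\widetilde S$ has a root above $\gamma_0$, then the first such root
$\tilde\gamma$ satisfies $p_{\tilde\gamma}<p_c$.
\end{lemma}

\begin{proof}
Since $S(\tilde\gamma)>0$, we have $h(\tilde\gamma)>0$. By Lemma
\ref{compare} it suffices to show that $\tilde\gamma<\frac32$.

Suppose that $\ell\ge60$. At $\gamma_0$ we have $\frac4\ell<d\le\frac1{14}$, so
\eqref{h0} gives $h(\gamma_0)\ge\frac32d>\frac6\ell$. Hence
$S(\gamma_0)>6\ell^2>300n>200n\gamma_0^5$. Thus
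$\widetilde S(\gamma_0)>0>\widetilde S(\frac32)$, and $\tilde\gamma<\frac32$.

Suppose that $\ell<60$. We show that $h<0$ on $[\frac32,\infty)$. For
$\frac32\le\gamma\le3$ we have $1<s<2$, and \eqref{hup} gives
$h(\gamma)<1-s+2(s-2)d^2<0$. For $\gamma\ge3$ we use
$p_\gamma(p_\gamma+1)>5(p_\gamma-1)=40\gamma/\ell$. The last term of \eqref{h}
is then less than
\[
\frac{4\gamma^2d^2}{q(p_\gamma+1)}<\frac{\ell\gamma}{10q}\,p_\gamma d^2
<\frac{18}5\,p_\gamma d^2<p_\gamma(4d^2-1),
\]
so again $h(\gamma)<0$.
\end{proof}

\end{document}
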